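\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\sphere}{\mathrm{S}}
\newcommand{\hplane}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\interior}{int}

\title{Identifiability and Error Rates in Ordinal Internal Unfolding\\ and Multidimensional Scaling}
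\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately individuals and objects in $\R^p$, $p\ge2$, are located by the order in which each individual ranks the objects by distance. In a continuum model, we prove uniqueness up to similarity when the objects fill an open set and the individuals, who may be finitely many and far from the objects, are in general position. For $\eps$-dense samples, we obtain the optimal error bound $O(\eps)$. For random samples of $m$ individuals and $n$ objects, with $m$ at least polylogarithmic in $n$, the error is $1/(n\min(m,n))$ up to a power of $\log n$; when $m=n$, that power necessarily grows linearly with $p$. As a consequence, ordinal multidimensional scaling of $n$ random points has error $n^{-2+o(1)}$.
\end{abstract}

\section{Introduction}

{\em Ordinal multidimensional scaling (MDS)} seeks points in a Euclidean space whose distances respect given comparisons between dissimilarities \cite{kruskal,shepard}. {\em Internal unfolding} is its bipartite version \cite{coombs}. There are individuals and objects, each individual ranks the objects, and both groups are to be placed so that each individual is closer to the objects it prefers. If the rankings come from actual points, one hopes that every solution is close to a similar copy of these points.

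For MDS, this was argued by Shepard \cite{shepard} in a continuum model and proved in the large-sample limit in \cite{klein,arias}. For internal unfolding, it was established by Arias-Castro, Berenfeld and Kane \cite{abk}. Their main theorem assumes that the set $\cX$ of individuals and the set $\cY$ of objects share an open ball. It identifies the individuals, and treats the objects under a further convexity assumption. They ask whether the objects are identified when $\cX$ and $\cY$ are merely open and intersecting, and they leave open the problem of finding any error bound.

\subsection{Contribution and Content}

We work in the same realizable setting and address the following question.
\begin{quote}
{\em How far from the true configuration, modulo similarities, can a configuration be if it reproduces all the rankings?}
\end{quote}

Section~\ref{sec:internal} is devoted to internal unfolding. In the continuum, we remove the overlap and convexity assumptions, and we show that finitely many individuals suffice (Theorem~\ref{thm:continuum}). This answers the first question of \cite{abk}. We then give error bounds in the maximum norm: $O(\eps)$ for $\eps$-dense samples (Theorem~\ref{thm:dense}), and
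\[
O\!\left(\frac{(\log n)^{7p+3}}{n\min(m,n)}\right)
\]
for random samples of $m\ge(\log n)^{7p+3}$ individuals and $n$ objects (Theorem~\ref{thm:random}). The first bound is optimal, and the second is optimal up to the logarithmic factor. That factor cannot be removed: when $m=n$, the error is at least $(\log n)^{(p+1)/2-o(1)}/n^2$ (Theorem~\ref{thm:lower}).

In Section~\ref{sec:mds} we deduce bounds for MDS from triadic comparisons. For $n$ random points we improve the best earlier rate, $(\log n/n)^{1/2p}$ \cite{arias}, to $n^{-2+o(1)}$, which is the rate suggested by Ellenberg and Jain \cite{ej}. Section~\ref{sec:discussion} lists what remains open.

We assume $p\ge2$ throughout. On the line, individuals lying to the left of all the objects have the same ranking, so the results on unfolding fail there.

\subsection{Notation}

We write $\ball(x,r)$ and $\sphere(x,r)$ for the open ball and the sphere with center $x$ and radius $r$, and $\hplane(y,y')$ for the hyperplane of points equidistant from $y\ne y'$. A similarity is a map $y\mapsto aOy+b$ with $a>0$ and $O$ orthogonal. A function on a ball is {\em radial about $x$} if it agrees almost everywhere with a function of $\|y-x\|$. We let $\cP$ be the space, of dimension $p+2$, spanned by the affine functions and $\|y\|^2$. The positive constants $c,C$ may change from line to line. In the statements of the theorems, they depend only on $p$, the domains, the compact set $K$, and the bounds on the densities.

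\section{Internal Unfolding}\label{sec:internal}

Unfolding goes back to Coombs \cite{coombs}, and to Bennett and Hays \cite{bh} in higher dimension. Numerical methods are prone to degenerate solutions \cite{busing}, and we make no assumption that would exclude these beforehand. The uniqueness theory of \cite{abk} was recently carried over to the sphere by Coda and Arias-Castro \cite{coda}. A statistical theory is available for a different model, with binary responses \cite{cyz}. We know of no earlier error bound for the ordinal problem.

\subsection{Discrete Setting}

Let $X,Y\subset\R^p$ be the true positions of the individuals and of the objects. A {\em solution} is a pair of maps $f:X\to\R^p$ and $g:Y\to\R^p$ such that
\begin{equation}\label{solution}
\|x-y\|<\|x-y'\|\ \Rightarrow\ \|f(x)-g(y)\|<\|f(x)-g(y')\|,\qquad x\in X,\ y,y'\in Y.
\end{equation}
We do not require $f$ or $g$ to be injective or bounded. Composing both maps with a similarity gives another solution. For finite $X,Y$ and a set $K\subset\R^p$, the error of a solution is
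\[
\err_K(f,g):=\inf_L\,\max\Big\{\max_{x\in X}\|L(f(x))-x\|,\ \max_{y\in Y\cap K}\|L(g(y))-y\|\Big\},
\]
where $L$ ranges over the similarities. We write $\err_K$ for its supremum over all solutions, and we drop the subscript when $K\supset Y$.

\subsection{Continuous Setting}\label{sec:continuum}

As in \cite{shepard,abk}, we first allow infinite sets, which we denote by $\cX$ and $\cY$. Call a set {\em determining} if no nonzero polynomial of degree at most $p+1$ vanishes on it. Any set with non-empty interior is determining, and so are $\binom{2p+1}{p}$ generic points. In the plane, ten points not on a cubic are enough.

\begin{theorem}\label{thm:continuum}
Suppose that $\cX$ is determining and $\interior\cY\ne\emptyset$. For any solution $(f,g)$, there is a similarity $L$ such that $f=L$ on $\cX$ and $g=L$ on $\interior\cY$. More generally, $g(y)=L(y)$ for every $y\in\cY$ such that
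\begin{equation}\label{witness}
\{x\in\cX:\ \sphere(x,\|x-y\|)\cap\interior\cY\neq\emptyset\}
\end{equation}
is not contained in a hyperplane.
\end{theorem}

\begin{remark}\label{rem:apex}
If $\cX$ contains the convex hull of $\cY$, then \eqref{witness} contains the midpoints between $y$ and the points of $\interior\cY$. Hence $g=L$ on all of $\cY$, as in \cite[Sec~4.2]{abk}. The same conclusion is stated there for convex $\cY$, but in that case it can fail at a boundary point. Let $\cX$ be the unit ball, $e$ a unit vector, and $\cY$ the convex hull of $\cX\cup\{10e\}$. Every individual ranks $10e$ last, so moving this one object to $11e$ changes no ranking.
\end{remark}

The proof rests on the familiar fact that the functions $y\mapsto\|f(x)-g(y)\|^2$ all lie in the span of $1$, $\|g\|^2$ and the coordinates of $g$, a space of dimension at most $p+2$. We will use two elementary observations.
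\begin{itemize}
\item[(O1)] A polynomial of degree at most two that is radial about $x$ on a ball is invariant under rotations about $x$, so it has the form $a\|y-x\|^2+b$. In particular, a nonconstant affine function is never radial.
\item[(O2)] If $G$ is a nonconstant map to $\R^p$ whose coordinates and squared norm belong to $\cP$, then $G$ is a similarity. Indeed, write $G(y)=\|y\|^2\mu+My+b$. The quartic part of $\|G\|^2$ gives $\mu=0$, and the quadratic part shows that $M^\top M$ is scalar.
\end{itemize}

\begin{lemma}\label{lem:affine}
Let $B$ be an open ball, $A$ a determining set, and $w:B\to\R$ and $v:B\to\R^p$ bounded and measurable. Suppose that, for each $x\in A$, the function $w-\ip{x}{v}$ is the sum of an affine function and a function radial about $x$. Then $w$ and the coordinates of $v$ belong to $\cP$.
\end{lemma}

\begin{proof}
Convolution with a smooth radial kernel of small support preserves the hypothesis on a slightly smaller ball, and $\cP$ is finite-dimensional. So we may assume that $w$ and $v$ are smooth. Fix orthonormal coordinates and $y\in B$, and put $z=y-x$. If $h$ is affine, or smooth and radial about $x$, then
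\[
(z_1^2-z_2^2)\,\partial_{12}h(y)=z_1z_2\,(\partial_{11}-\partial_{22})h(y).
\]
For $h=w-\ip{x}{v}$, both sides are polynomials in $x$ of degree at most $3\le p+1$. They agree on $A$, hence everywhere. Thus $z_1z_2$ divides $\partial_{12}h(y)$, which is affine in $x$ and must therefore vanish.

It follows that, if $h$ is $w$ or a coordinate of $v$, then $\partial_{12}h=0$ in every orthonormal coordinate system. Its Hessian is then of the form $a(y)I$. For $j\ne i$ we get $\partial_ia=\partial_j\partial_{ij}h=0$, so $a$ is constant and $h\in\cP$.
\end{proof}

\begin{lemma}\label{lem:radial}
Let $B$ be an open ball and $A$ a determining set. Let $V\subset L^\infty(B)$ be a vector space of dimension at most $p+2$ containing the constants. If, for each $x\in A$, the space $V$ contains a nonconstant function radial about $x$, then $V=\cP$.
\end{lemma}

\begin{proof}
We first send the center to infinity. For $(s,x)\in\R\times\R^p$, consider the linear map on $V/\R$ given by
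\[
R_{s,x}h:=\big((sy_i-x_i)\partial_jh-(sy_j-x_j)\partial_ih\big)_{i,j},
\]
with derivatives in the sense of distributions. These maps depend linearly on $(s,x)$ and take values in a common finite-dimensional space. Their minors of order $\dim(V/\R)$ are homogeneous polynomials in $(s,x)$ of degree at most $p+1$. For $x\in A$, the map $R_{1,x}$ has a nontrivial kernel, so these minors vanish at $(1,x)$. As $A$ is determining, they vanish identically. Taking $s=0$, we find for each unit vector $e$ a nonconstant $h_e\in V$ that depends only on $\ip{e}{y}$.

Next we use a classical device for such ridge functions (see, e.g., \cite{ds}). Given pairwise non-parallel $e_1,\dots,e_{p+2}$, some nontrivial combination $\sum_j c_jh_{e_j}$ is constant, say with $c_1\neq0$. For each $j\ge2$, differentiate once in a direction orthogonal to $e_j$ but not to $e_1$. This leaves $\partial_{e_1}^{p+1}h_{e_1}=0$. Therefore, for all but finitely many $e$, the function $h_e$ is a polynomial of degree at most $p$.

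Consequently there is $d\ge1$ such that no nonzero homogeneous polynomial vanishes on $E:=\{e:\deg h_e=d\}$. The powers $\ip{e}{y}^d$, $e\in E$, then span all the forms of degree $d$, and so $\binom{p+d-1}{d}\le p+1$. This forces $d=1$ or $p=d=2$. In the latter case, $V$ is spanned by the constants and three quadratic polynomials with independent leading parts, so it contains no nonconstant affine function. But by (O1) it contains $\|y-x\|^2-\|y-x'\|^2$ for distinct $x,x'\in A$, a contradiction.

Hence $d=1$, and $V$ contains all the affine functions. By (O1), it is spanned by these and one more function $w$, and for each $x\in A$ this $w$ is the sum of an affine function and a function radial about $x$. Lemma~\ref{lem:affine} with $v=0$ gives $w\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Choose a finite determining set $A\subset\cX$ and an open ball $B$ with $\overline B\subset\interior\cY\setminus A$. For $x\in A$, let $h_x(y)=\|f(x)-g(y)\|^2$. This function is bounded on $B$, since some object is farther from $x$ than all of $B$. Define
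\[
\phi_x(s)=\sup\{h_x(y):y\in B,\ \|y-x\|\le s\}
\]
on the open interval of distances from $x$ to points of $B$. By \eqref{solution}, $\phi_x$ is strictly increasing, and $\phi_x(s-)\le h_x(y)\le\phi_x(s)$ when $\|y-x\|=s$. So $h_x(y)=\phi_x(\|y-x\|)$ outside countably many spheres.

By Lemma~\ref{lem:radial}, the constants and the $h_x$ span $\cP$ in $L^\infty(B)$. By (O1), the monotone function $\phi_x$ agrees almost everywhere with a polynomial. It is therefore continuous, and $h_x$ agrees with an element of $\cP$ everywhere on $B$. Thus the span of $1$, $\|g\|^2$ and the coordinates of $g$ contains $\cP$, and equals $\cP$ by dimension. By (O2), $g$ is a similarity on $B$, and we may assume it is the identity.

The individuals are now located by external unfolding, as in \cite[Sec~2]{abk}. Let $x\in\cX$. By \eqref{solution} and continuity, points of $B$ equidistant from $x$ are equidistant from $f(x)$. So the affine function $\|f(x)-y\|^2-\|x-y\|^2$ is radial about $x$, and $f(x)=x$ by (O1).

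The same argument applies to any other ball with closure in $\interior\cY\setminus A$. The resulting similarity agrees with $f$ on $\cX$, so it is the identity. Hence $g=\id$ on $\interior\cY\setminus A$.

Finally, let $y\in\cY$ and let $x$ belong to \eqref{witness}. Comparing $y$ with objects of $\interior\cY\setminus A$ just outside the sphere $\sphere(x,\|x-y\|)$, and just inside it if $x\neq y$, gives $\|x-g(y)\|=\|x-y\|$. If $g(y)\ne y$, the set \eqref{witness} therefore lies in $\hplane(y,g(y))$. When $y\in\interior\cY$, that set is all of $\cX$, which lies in no hyperplane.
\end{proof}

\subsection{Discrete Asymptotic Setting}\label{sec:dense}

From now on, $\cX$ and $\cY$ are non-empty bounded open sets, in arbitrary relative position, and $X\subset\overline\cX$ and $Y\subset\overline\cY$ are finite. Remark~\ref{rem:apex} shows that an object at a corner of $\cY$ may be impossible to locate. We therefore introduce
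\[
\cT:=\{y\in\R^p:\ \|x-y\|=\|x-y'\|\text{ for some }x\in\cX,\ y'\in\cY\}.
\]
This set always contains $\cY$. It contains $\overline\cY$, so that the bounds below cover all the objects, in each of the following cases.
\begin{itemize}
\item[(a)] {\em Every $y\in\overline\cY$ lies in the closure of an open ball contained in $\cY$.} Indeed, if $y$ is on the boundary of that ball and $x$ is off the line through $y$ and its center, then $\sphere(x,\|x-y\|)$ meets the ball.
\item[(b)] {\em $\cY$ has finitely many connected components and $\cY\subset\overline\cX$.} Indeed, take a component whose closure contains $y$, a point $y_1\neq y$ in it near $y$, and $x\in\cX$ much nearer to $y_1$. The component has points on both sides of $\sphere(x,\|x-y\|)$, so it meets that sphere.
\end{itemize}
We say that $X$ is {\em $\eps$-dense} in $\cX$ if every point of $\cX$ is within distance $\eps$ of $X$.

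\begin{theorem}\label{thm:dense}
Let $K\subset\cT$ be compact. If $X$ and $Y$ are $\eps$-dense in $\cX$ and $\cY$, then $\err_K\le C\eps$.
\end{theorem}

We derive this from a general proposition, which will also serve for random samples. Its proof is a compactness and rescaling argument of the kind used in regularity theory.

Consider a sequence of samples $X_\nu,Y_\nu$ with solutions $(f_\nu,g_\nu)$. Assume that every point of $\cX$ is the limit of a sequence $x_\nu\in X_\nu$, and likewise for $\cY$. For a ball $B$, set
\[
\delta_\nu(B):=\inf_L\max_{y\in Y_\nu\cap B}\|L(g_\nu(y))-y\|.
\]
The first step is consistency on small balls.

\begin{lemma}\label{lem:consistency}
Every point of $\cY$ lies in an open ball $B$, with $\overline B\subset\cY$, such that $\delta_\nu(B)\to0$.
\end{lemma}

\begin{proof}
Let $B'$ be an open ball centered at the given point $y_0$, with $\overline{B'}\subset\cY$ and $\cX\not\subset\overline{B'}$. Let $B$ be a smaller concentric ball. It is enough to show that every subsequence has a further subsequence along which $\delta_\nu(B)\to0$, so we extract subsequences freely. Let $V_\nu$ be the span of $1$, $\|g_\nu\|^2$ and the coordinates of $g_\nu$, as functions on $Y_\nu\cap B'$.

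Take a countable dense set $A\subset\cX\setminus\overline{B'}$, no two points of which are collinear with $y_0$. For $x\in A$, choose $x_\nu\in X_\nu$ converging to $x$. Let $h_{\nu,x}\in V_\nu$ be the function $\|f_\nu(x_\nu)-g_\nu(\cdot)\|^2$, rescaled by an increasing affine map to have minimum $0$ and maximum $1$. The functions
\[
s\mapsto\max\{h_{\nu,x}(y):\|y-x_\nu\|\le s\}\qquad(\max\emptyset:=0)
\]
are nondecreasing with values in $[0,1]$. By Helly's selection theorem, we may assume that they converge pointwise, for each $x\in A$, to a nondecreasing $\phi_x$. We regard $\phi_x$ as a function on the open interval $I_x$ of distances from $x$ to points of $B'$. By \eqref{solution}, for $y_\nu\in Y_\nu\cap B'$,
\begin{equation}\label{helly}
h_{\nu,x}(y_\nu)\to\phi_x(\|y-x\|)\quad\text{if $y_\nu\to y$ and $\phi_x$ is continuous at $\|y-x\|\in I_x$.}
\end{equation}

We claim that $\phi_x$ is constant for at most $p+2$ points $x$. Suppose that $\phi_{x^j}\equiv\kappa_j$ for distinct $x^1,\dots,x^{p+3}$. Let $y_\nu^j$ maximize $h_{\nu,x^j}$ if $\kappa_j\le1/2$, and minimize it otherwise. Then $y_\nu^j$ converges to the point of $\overline{B'}$ farthest from, or nearest to, $x^j$. For $i\ne j$, the distance from that point to $x^i$ belongs to $I_{x^i}$. By \eqref{helly}, the matrix $\big(h_{\nu,x^i}(y^j_\nu)-\kappa_i\big)_{i,j}$ converges to a diagonal matrix whose diagonal entries have modulus at least $1/2$. This contradicts $\dim V_\nu\le p+2$. We remove the exceptional points from $A$, which remains determining.

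Let $h_x(y)=\phi_x(\|y-x\|)$. Outside a null set, \eqref{helly} holds for all $x\in A$ at once, and vanishing determinants pass to the limit. So the constants and the $h_x$ span a subspace of $L^\infty(B')$ of dimension at most $p+2$. By Lemma~\ref{lem:radial} and (O1), $h_x=a_x\|y-x\|^2+b_x$ with $a_x>0$. In particular $\phi_x$ is continuous, and \eqref{helly} shows that $h_{\nu,x}\to h_x$ uniformly on $Y_\nu\cap B$.

For affinely independent $x^0,\dots,x^p\in A$, the functions $1,h_{x^0},\dots,h_{x^p}$ form a basis of $\cP$. Their approximations thus eventually form a basis of $V_\nu$, and a sequence of elements of $V_\nu$ that is bounded on $B$ has bounded coefficients in that basis. Such a sequence has a subsequence converging uniformly on $B$ to an element of $\cP$.

Now apply a similarity so that $g_\nu(Y_\nu\cap B)$ contains the origin and has diameter $1$. This does not change $V_\nu$. Along a subsequence, $g_\nu$ converges uniformly on $B$ to a nonconstant map whose coordinates and squared norm are in $\cP$. By (O2), this map is a similarity.
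\end{proof}

To obtain a rate, we need many comparisons that are almost ties. Define the {\em gap}
\[
\gamma(x;y,y'):=\|x-y'\|^2-\|x-y\|^2.
\]
A {\em tie} is a triple with $y\ne y'$ and zero gap. A {\em link} from $y$ to $y'$ is a triple $(x;y,y')\in X_\nu\times Y_\nu\times Y_\nu$ with positive gap. Given $0<\tau_\nu\to0$ and $T_\nu\ge1$, consider the following conditions, which are required to hold along every subsequence.
\begin{itemize}
\item[(H1)] If $x_\nu\in X_\nu$ converges to $x$, and $(x;y,y')$ is a tie with $y,y'\in\cY$, then there are links $(x_\nu;y_\nu,y_\nu')\to(x;y,y')$ with gaps $O(\tau_\nu)$.
\item[(H2)] If $y_\nu\in Y_\nu$ converges to $y$, and $(x;y,y')$ is a tie with $x\in\cX$ and $y'\in\cY$, then there are links $(x_\nu;y_\nu,y'_\nu)\to(x;y,y')$ and $(\tilde x_\nu;\tilde y'_\nu,y_\nu)\to(x;y',y)$ with gaps $O(\tau_\nu)$.
\item[(H3)] If $y_\nu,\tilde y_\nu\in Y_\nu$ both converge to $y\in\cY$, and $x\in\cX\setminus\{y\}$, then there is a chain of at most $T_\nu$ links $(w_t;z_{t-1},z_t)$ leading from $y_\nu$ to $\tilde y_\nu$, whose gaps sum to $O(\tau_\nu)$, and such that $\sum_t(\|w_t-x\|+\|z_t-z_{t-1}\|)\to0$.
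\end{itemize}

\begin{proposition}\label{prp:main}
Assume (H1)--(H3). Assume also that every point of $\cY$ lies in an open ball $B$, with $\overline B\subset\cY$, such that $T_\nu\delta_\nu(B)\to0$. Then $\err_K(f_\nu,g_\nu)=O(\tau_\nu)$ for every compact $K\subset\cT$.
\end{proposition}

We drop the index $\nu$ from $f$ and $g$, and write $u=f-\id$ and $v=g-\id$. For $x\in\R^p$, let
\[
\Phi_x(z):=\|x-g(z)\|^2-\|x-z\|^2=2\ip{z-x}{v(z)}+\|v(z)\|^2.
\]
For a link $(w;z,z')$ and any $x$, expanding the conclusion of \eqref{solution} gives
\begin{equation}\label{link}
\Phi_x(z)-\Phi_x(z')<\gamma(w;z,z')+2\ip{u(w)}{g(z)-g(z')}+2\ip{w-x}{v(z)-v(z')}.
\end{equation}

\begin{lemma}\label{lem:extend}
Assume (H1) and (H2). Let $B\subset\cY$ be an open ball, let $\tau_\nu\le\eta_\nu\to0$, and suppose that $v=O(\eta_\nu)$ uniformly on $Y_\nu\cap B$.
\begin{itemize}
\item[(i)] We have $u=O(\eta_\nu)$ uniformly on $X_\nu$.
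\item[(ii)] If $y_\nu\in Y_\nu$ converges to $y$, and $\sphere(x,\|x-y\|)$ meets $B$ for some $x\in\cX$, then $v(y_\nu)=O(\eta_\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, along a subsequence, there are $x_\nu\to x$ with $\|u(x_\nu)\|/\eta_\nu\to\infty$ and $u(x_\nu)/\|u(x_\nu)\|\to e$. Take a tie $(x;y,y')$ with $y,y'\in B$. Apply \eqref{link} to the links given by (H1), with $x_\nu$ in place of both $w$ and $x$, and divide by $\|u(x_\nu)\|$. In the limit, $\ip{e}{y-y'}\ge0$. By symmetry, equality holds. So $\ip{e}{\cdot}$ is radial about $x$ on $B$, contradicting (O1).

(ii) The set $U$ of $x\in\cX\setminus\{y\}$ such that $\sphere(x,\|x-y\|)$ meets $B$ is open and non-empty. Each $x\in U$ is part of a tie $(x;y,y')$ with $y'\in B$. Write $v_\nu=v(y_\nu)$. By (H2), part (i) and \eqref{link}, there are $x_\nu,\tilde x_\nu\to x$ such that
\begin{align*}
2\ip{y_\nu-x_\nu}{v_\nu}+\|v_\nu\|^2&\le C\eta_\nu(1+\|v_\nu\|),\\
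2\ip{y_\nu-\tilde x_\nu}{v_\nu}+\|v_\nu\|^2&\ge-C\eta_\nu(1+\|v_\nu\|).
\end{align*}
The first inequality shows that $v_\nu$ is bounded. If the claim fails, then along a subsequence $\|v_\nu\|/\eta_\nu\to\infty$, $v_\nu/\|v_\nu\|\to e$ and $\|v_\nu\|\to a$. Dividing by $\|v_\nu\|$ gives $2\ip{y-x}{e}+a=0$ for all $x\in U$. This is impossible, as $U$ is open.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:main}]
Let $B$ be one of the balls in the statement, and write $\delta_\nu=\delta_\nu(B)$. We first show that $\delta_\nu=O(\tau_\nu)$. If not, pass to a subsequence with $\delta_\nu/\tau_\nu\to\infty$, and apply similarities so that $\|v\|\le2\delta_\nu$ on $Y_\nu\cap B$. By Lemma~\ref{lem:extend}, $u=O(\delta_\nu)$ on $X_\nu$.

{\em The rescaled displacements converge.} Let $y_\nu,\tilde y_\nu\to y\in B$ and $x\in\cX\setminus\{y\}$. The chain given by (H3) eventually stays in $B$. For each of its links, the right-hand side of \eqref{link} is at most
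\[
\gamma(w_t;z_{t-1},z_t)+C\delta_\nu\big(\|z_t-z_{t-1}\|+\|w_t-x\|+\delta_\nu\big).
\]
The left-hand sides telescope, so that
\[
\Phi_x(y_\nu)-\Phi_x(\tilde y_\nu)\le O(\tau_\nu)+o(\delta_\nu)+O(T_\nu\delta_\nu^2)=o(\delta_\nu).
\]
Exchanging the two sequences, we obtain $\ip{y-x}{v(y_\nu)-v(\tilde y_\nu)}=o(\delta_\nu)$. As $x$ ranges over an open set, $v(y_\nu)-v(\tilde y_\nu)=o(\delta_\nu)$. Thus the bounded functions $v/\delta_\nu$ are asymptotically equicontinuous at every point of $B$. By the Arzel\`a--Ascoli diagonal argument, a subsequence converges, uniformly on compact subsets of $B$, to a bounded continuous function $\hat v$.

{\em The limit is an infinitesimal similarity.} Fix $x\in\cX$, and take $x_\nu\to x$ and a subsequence along which $u(x_\nu)/\delta_\nu\to\hat u$. For a tie $(x;y,y')$ with $y,y'\in B$, condition (H1) and \eqref{link} give
\[
\ip{y-x}{\hat v(y)}-\ip{y'-x}{\hat v(y')}\le\ip{\hat u}{y-y'},
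\]
with equality by symmetry. So $\ip{y}{\hat v(y)}-\ip{x}{\hat v(y)}-\ip{\hat u}{y}$ is radial about $x$. By Lemma~\ref{lem:affine}, $\hat v(y)=\|y\|^2\mu+My+b$ and $\ip{y}{\hat v(y)}\in\cP$. The cubic part of the latter gives $\mu=0$, and its quadratic part shows that $M+M^\top$ is scalar. Hence $L_\nu(y):=\exp(-\delta_\nu M)y-\delta_\nu b$ is a similarity, and $L_\nu\circ g-\id=o(\delta_\nu)$ uniformly on compact subsets of $B$.

{\em Contradiction.} By the definition of $\delta_\nu$, there are $y_\nu\in Y_\nu\cap B$ with $\|L_\nu(g(y_\nu))-y_\nu\|\ge\delta_\nu$. We may assume that $y_\nu\to y\in\overline B$. As in case (a) above, $\sphere(x,\|x-y\|)$ meets $B$ for some $x\in\cX$, so it meets a ball whose closure lies in $B$. Lemma~\ref{lem:extend}(ii), applied to that ball and to the solution $(L_\nu\circ f,L_\nu\circ g)$, gives $L_\nu(g(y_\nu))-y_\nu=o(\delta_\nu)$. This contradiction proves that $\delta_\nu=O(\tau_\nu)$.

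{\em Conclusion.} Fix one such ball, and normalize so that $v=O(\tau_\nu)$ on it. Then $u=O(\tau_\nu)$ on $X_\nu$. For any other such ball $B$, there are similarities $L_\nu$ with $L_\nu\circ g-\id=O(\tau_\nu)$ on $Y_\nu\cap B$, and therefore $L_\nu\circ f-\id=O(\tau_\nu)$ on $X_\nu$. Evaluating at individuals that converge to $p+1$ affinely independent points, we see that $L_\nu-\id=O(\tau_\nu)$ on bounded sets. So $v=O(\tau_\nu)$ on $Y_\nu\cap B$ as well. Since these balls cover $\cY$, Lemma~\ref{lem:extend}(ii) applies to every convergent sequence in $Y_\nu\cap K$. The result follows by compactness of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The error is always bounded, since $L$ may contract arbitrarily. So if the theorem fails, there is a sequence with $\eps_\nu\to0$ and $\err_K(f_\nu,g_\nu)/\eps_\nu\to\infty$. By Lemma~\ref{lem:consistency} and Proposition~\ref{prp:main}, it suffices to check (H1)--(H3) with $\tau_\nu=\eps_\nu$ and $T_\nu=2$.

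For (H1) and (H2), take $x_\nu\to x$ and $y_\nu\to y$, using the prescribed sequence when there is one. On the ray from $x_\nu$ through $y'$, consider the two points at distance $\|x_\nu-y_\nu\|\pm2\eps_\nu$ from $x_\nu$. They converge to $y'\in\cY$. Objects within $\eps_\nu$ of them give the required links.

For (H3), let $e$ be a unit vector orthogonal to $y-x$, and set
\[
s=(\|y_\nu-y\|+\|\tilde y_\nu-y\|+\eps_\nu)^{1/2}.
\]
Let $z$ be an object within $\eps_\nu$ of $y+se$. Then $\gamma(x;y_\nu,z)=O(s^2)$ and $\|z-y_\nu\|\sim s$, so $\hplane(y_\nu,z)$ passes within $O(s)$ of $x$. The same holds for $\hplane(z,\tilde y_\nu)$. On either side of each of these hyperplanes, there is an individual within $3\eps_\nu$ of the hyperplane and within $O(s)$ of $x$. This provides a link from $y_\nu$ to $z$ and a link from $z$ to $\tilde y_\nu$, as required.
\end{proof}

\subsection{Random Setting}\label{sec:random}

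Now let $X=\{x_1,\dots,x_m\}$ and $Y=\{y_1,\dots,y_n\}$ be independent iid samples from densities supported on $\cX$ and $\cY$, and bounded there away from zero and infinity. The spacing of these samples decays more and more slowly as $p$ grows. The error, however, is governed by the near ties, and its polynomial rate does not depend on $p$.

\begin{theorem}\label{thm:random}
Let $K\subset\cT$ be compact. If $n\ge C$ and $m\ge(\log n)^{7p+3}$, then with probability at least $1-1/n$,
\[
\err_K\le C\,\frac{(\log n)^{7p+3}}{n\min(m,n)}.
\]
\end{theorem}

At this scale, a typical object takes part in very few near ties, and the main task is to connect nearby objects as in (H3). We do so by the doubling argument familiar from rumor spreading \cite{fg}.

\begin{lemma}\label{lem:rumor}
Let $V_0,V_1$ be disjoint finite sets, each of size at least $N\ge2$. Consider iid random directed graphs on $V_0\cup V_1$, whose arcs go between $V_0$ and $V_1$ and whose in- and out-degrees are at most one. Suppose that each possible arc is present with probability at least $q$. Let $T\ge1+\log_2N$ be even, and let $k,l\in V_0$. With probability at least $1/2$, the union of the first $\lceil12T/(qN)\rceil$ graphs contains a walk of length $T$ from $k$ to $l$.
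\end{lemma}

\begin{proof}
Let $a_t=\min(2^t,\lfloor N/2\rfloor)$ and $S_0=\{k\}$. Given a set $S_t$ of size $a_t$ in one of the two classes, reveal new graphs until $S_t$ has at least $a_{t+1}$ out-neighbors in their union. Let $S_{t+1}$ consist of $a_{t+1}$ of them.

During this round, at least $N/2$ vertices of the opposite class remain unreached. So each graph contributes at least $qa_tN/2$ new out-neighbors in conditional expectation, and never more than $a_t$. The round ends with at most $3a_t$ of them. By optional stopping, its expected duration is at most $6/(qN)$.

The set $S_{T-1}\subset V_1$ has at least $N/3$ elements, so each further graph contains an arc from it to $l$ with probability at least $qN/3$. The expected total number of graphs used is thus at most $6T/(qN)$, and Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
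Set
\[
\lambda=\log n,\qquad m_*=\min(m,n),\qquad\rho=\lambda^{-2},\qquad r=\lambda^{-5},\qquad\sigma=\frac{\lambda^{7p+2}}{nm_*}.
\]
For large $n$, we have $n^{-2}\le\sigma\le n^{-1}$. A {\em cell} is an open ball of radius $r$ centered on the grid $(r/\sqrt p)\mathbb Z^p$. The cells cover $\R^p$. Call a link {\em tight} if its gap is at most $\sigma$. Let $N=\lceil cnr^p\rceil$ and $\Delta=\lceil C\lambda\rceil$, and note that
\begin{equation}\label{key}
N\sigma\rho^{p-1}/\Delta\asymp\lambda^3/m_*.
\end{equation}
We claim that, with probability at least $1-1/n$, the following four events occur.
\begin{itemize}
\item[(E0)] Each cell contained in $\cX$ contains an individual. Each cell contained in $\cY$ contains at least $N$ of the first $\lfloor n/2\rfloor$ objects.
\item[(E1)] For all $x\in\overline\cX$ and $a\in\R$, at most $\Delta$ objects $y$ satisfy $\|x-y\|^2\in[a,a+\sigma]$.
\item[(E2)] Let $x\in\overline\cX$ and $\|x-y\|=\|x-y'\|\ge2\rho$, with $\ball(y,2\rho)\cup\ball(y',2\rho)\subset\cY$. Then there are objects $y_k\in\ball(y,2\rho)$ and $y_l\in\ball(y',2\rho)$ with $0<\gamma(x;y_k,y_l)\le\sigma$.
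\item[(E3)] Let $z,z'\in\overline\cY$ with $\|z-z'\|\ge\rho$, and let $w\in\hplane(z,z')$ with $\ball(w,2\rho)\subset\cX$. Let $Q\ni z$ and $Q'\ni z'$ be cells with $Q'\subset\cY$. Consider the tight links between $Q$ and $Q'$ whose individuals are in $\ball(w,2\rho)$. Every object in $Q$ has such a link to $Q'$ and such a link from $Q'$. If also $Q\subset\cY$, then any object in $Q$ is joined to any other by a chain of at most $C\lambda$ such links.
\end{itemize}

{\em Proof of (E0) and (E1).} The first follows from Chernoff's bound, since $m_*r^p\ge\lambda^{2p+3}$. For the second, a shell $\{y:\|x-y\|^2\in[a-C\sigma,a+C\sigma]\}$ has probability $O(\sigma)=O(1/n)$. We apply Chernoff's bound and a union bound over a $\sigma$-net of pairs $(x,a)$, whose size is polynomial in $n$.

{\em Proof of (E2).} Condition on the first $\lfloor n/2\rfloor$ objects, assuming that they satisfy (E0) and (E1). Fix $(x,y,y')$ as in (E2). A cell containing $y$ contains at least $N/\Delta$ of these objects $y_k$ whose values $\|x-y_k\|^2$ are more than $\sigma$ apart. The corresponding shells
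\[
\{z:\sigma/3\le\gamma(x;y_k,z)\le2\sigma/3\}
\]
are disjoint. Each has thickness at least $c\sigma$ and passes within $O(r)$ of $y'$, so it meets $\ball(y',\rho)$ in a set of volume at least $c\sigma\rho^{p-1}$. By \eqref{key}, the remaining objects miss all these sets with probability at most $\exp(-c\lambda^3)$. Moving $x$ by $c\sigma$ changes any gap by less than $\sigma/3$, so a union bound over a $c\sigma$-net of triples gives (E2).

{\em Proof of (E3).} Condition on the objects, assuming that they satisfy (E0) and (E1). Let $w_0$ be a grid point nearest to $w$. For $y\in Q$ and $y'\in Q'$, we have $\gamma(w_0;y,y')=O(r)$ and $\|y-y'\|\ge\rho/2$. Since $r/\rho=o(\rho)$, the hyperplane $\hplane(y,y')$ meets $\ball(w_0,\rho/2)$. Hence a given individual falls in $\ball(w_0,\rho)$ and forms a tight link from $y$ to $y'$ with probability at least $c\sigma\rho^{p-1}$. The same holds for the reverse direction.

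Each individual thus defines a directed graph between the objects in $Q$ and those in $Q'$. Its arcs are the tight links of that individual, and it is empty if the individual is outside $\ball(w_0,\rho)$. By (E1), all in- and out-degrees are at most $\Delta$. By K\"onig's theorem, the edges of a bipartite graph of maximum degree at most $\Delta$ split into $\Delta$ matchings. We apply this to the graph between tails and heads, and keep one matching uniformly at random. We obtain iid graphs with degrees at most one, in which each arc has probability at least $q=c\sigma\rho^{p-1}/\Delta$. By \eqref{key}, $qN\asymp\lambda^3/m_*$.

A given object in $Q$ has no arc to $Q'$ with probability at most $(1-qN)^{m_*}\le\exp(-c\lambda^3)$, and likewise for arcs from $Q'$. If $Q\subset\cY$, we use Lemma~\ref{lem:rumor} with $T\asymp\lambda$. It requires $O(m_*/\lambda^2)$ individuals, so we can apply it to $c\lambda^2$ disjoint groups. A given ordered pair of objects is left unjoined with probability at most $\exp(-c\lambda^2)$. A union bound over the objects and the $O(r^{-3p})$ triples $(w_0,Q,Q')$ gives (E3).

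{\em Conclusion.} It remains to show that $\err_K\le C\lambda\sigma$ on these events when $n$ is large. Otherwise there is a sequence of samples satisfying (E0)--(E3), with $n\to\infty$, and of solutions with $\err_K(f_\nu,g_\nu)/(\lambda\sigma)\to\infty$. We check the assumptions of Proposition~\ref{prp:main} with $\tau_\nu=\lambda\sigma$ and $T_\nu=C\lambda$.

Let $B$ be an open ball with $\overline B\subset\cY$. By (E0), the samples restricted to $B$ and to a fixed ball in $\cX$ are $O(r)$-dense in these balls. Theorem~\ref{thm:dense} gives $\delta_\nu(B)=O(r)$, so that $T_\nu\delta_\nu(B)\to0$.

Condition (H1) follows from (E2), after moving $y'$ by $o(1)$ so that it is exactly as far from $x_\nu$ as $y$ is. Condition (H2) follows from (E3) with $z=y_\nu$ and $z'=y'$, since $\hplane(y_\nu,y')$ contains points converging to $x$.

For (H3), let $e$ be a unit vector orthogonal to $y-x$, and set
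\[
s=(\|y_\nu-y\|+\|\tilde y_\nu-y\|+\rho)^{1/2},\qquad z=y+se.
\]
Let $Q$ be a cell containing $z$. As in the proof of Theorem~\ref{thm:dense}, the hyperplanes $\hplane(y_\nu,z)$ and $\hplane(\tilde y_\nu,z)$ pass within $O(s)$ of $x$. So (E3) gives a tight link from $y_\nu$ to an object in $Q$, and a tight link from an object in $Q$ to $\tilde y_\nu$. Each contributes $O(s)$ to the sum in (H3). To join these two objects of $Q$, take $z'\in\sphere(x,\|x-z\|)$ with $\|z'-z\|=\rho$, and apply (E3) with $w=x$. This gives at most $C\lambda$ tight links, each contributing $O(\rho)$. The total is $O(s+\lambda\rho)\to0$, and the gaps sum to $O(\lambda\sigma)$.

Proposition~\ref{prp:main} now yields a contradiction.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

Suppose that a solution moves some point by $t\le1$, and fixes $p+1$ points that are close to prescribed affinely independent points. Then $\err\ge ct$. Indeed, a similarity that moves each of the fixed points by at most $\eta$ is within $C\eta$ of the identity on a bounded set. We use this observation for all the lower bounds.

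It shows first that Theorem~\ref{thm:dense} is optimal. Let $\cY$ be a ball and fix $z\in\cX$. For small $\eps$, choose $Y$ to be $\eps$-dense in $\cY$ and contained in the spheres $\sphere(z,j\eps/10)$, $j\ge1$. Let $e$ be a unit vector. An individual at $z+te$, with $0<t<\eps/20$, ranks the objects first by $j$ and then by decreasing $\ip{e}{y}$. This ranking does not depend on $t$, so an individual at $z+\eps e/100$ can be moved by $c\eps$.

For random samples we have the following result. Its first part adapts an argument of Ellenberg and Jain \cite{ej}.

\begin{theorem}\label{thm:lower}
In the setting of Section~\ref{sec:random}, the following hold.
\begin{itemize}
\item[(i)] For $0<t\le1$, we have $\err\ge ct$ with probability at least $1-Ct\,n\min(m,n)-C\exp(-cn)$.
\item[(ii)] If $m=n\to\infty$, then with probability tending to one,
\[
\err\ge\frac{c}{n^2}\left(\frac{\log n}{\log\log n}\right)^{(p+1)/2}.
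\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $d_{ik}=\|x_i-y_k\|$. Given $x_i$, this variable has a bounded density.

(i) The individual $x_1$ can be moved by $t$ unless it lies within $t$ of some $\hplane(y_k,y_l)$, which has probability at most $Cn^2t$. The object $y_1$ can be moved by $t$ unless $|d_{i1}-d_{il}|\le t$ for some $i$ and some $l\neq1$, which has probability at most $Cmnt$. The objects $y_2,\dots,y_n$ provide the $p+1$ fixed points, except with probability $C\exp(-cn)$.

(ii) We move $y_1$, let it push aside the objects that it would overtake in some ranking, let these push others, and so on. We show that this cascade dies out before its branches collide. Put
\[
\beta=\frac{p+1}2,\qquad D=\Big\lfloor\frac{c_1\log n}{\log\log n}\Big\rfloor,\qquad h_0=\Big(\frac D{2\theta}\Big)^\beta,\qquad t=\frac{h_0}{n^2},
\]
where $c_1>0$ is small and $\theta\ge1$ is large. With probability tending to one, all the $d_{ik}$ are distinct and exceed $t$. Form a multigraph on the objects, rooted at $1$, with an edge labeled $i$ between $k\neq l$ whenever $|d_{ik}-d_{il}|\le2t$.

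{\em Step 1. With probability tending to one, the edges having an endpoint within graph distance $D$ of the root form a tree with distinct labels.}

Call a tree {\em clean} if it contains the root and its labels are distinct. Build such a tree one edge at a time. At each step there are $n^2$ choices for the new label and the new object, and that object must fall in a shell of probability at most $Ct$. So the expected number of clean trees with $s$ edges is at most $(Csh_0)^s$. Consider a clean tree with $s\le2D+2$ edges, together with one of the following:
\begin{itemize}
\item[(B1)] a label $i$ of the tree, a vertex $k$ of the tree, and $l$ outside the tree, with $|d_{ik}-d_{il}|\le2t$;
\item[(B2)] distinct vertices $k,l$ of the tree, and $i$ not a label of the tree, with $|d_{ik}-d_{il}|\le4t$.
\end{itemize}
Requiring (B1) multiplies the expected count by at most $CD^2nt$. For (B2) with $\|y_k-y_l\|\ge n^{-1/2}$, the individual $x_i$ must fall in a slab of width $Ctn^{1/2}$, which gives a factor $CD^2n^{3/2}t$. If instead $\|y_k-y_l\|<n^{-1/2}$, we ignore $i$. The later of the two objects must then fall in the intersection of a shell and a ball of radius $n^{-1/2}$. This has probability at most $Ctn^{-(p-1)/2}$ rather than $Ct$, which gives a factor $CD^2n^{-1/2}$. Altogether, the probability that (B1) or (B2) occurs is at most $(CDh_0)^{CD}n^{-1/2}$. This tends to zero if $c_1$ is small.

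Assume that neither occurs, and reveal the edges in breadth-first order. Suppose that some edge fails to bring both a new vertex and a new label, and consider the first one. Let $i$ be its label and $k,l$ its endpoints, with $k$ already revealed. If $i$ is new, then $l$ is not, and the subtree spanned by $1,k,l$ gives (B2). Otherwise $i$ labels an earlier edge, from a parent $k'$ to a child $l'$. If $l$ is outside the subtree spanned by $1,k,l'$, we have (B1), and likewise with $k$ and $l$ exchanged. The only remaining possibility is that $k$ and $l$ both lie on the path from $1$ to $l'$. Since $\{k,l\}\neq\{k',l'\}$, replacing $l'$ by $k'$ if it occurs in $\{k,l\}$ gives (B2) for the path from $1$ to $k'$. This completes Step~1.

{\em Step 2. The displacements.}
Let $v_1$ be a fixed vector of norm $t$. For a tree edge labeled $i$ from a parent $k$ to a child $l$, put
\[
a=\|y_k+v_k-x_i\|-d_{ik},\qquad b=d_{il}-d_{ik},
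\]
and define
\[
v_l=(a-b/2)\,\frac{y_l-x_i}{d_{il}}\quad\text{if }a/b>1/2,\qquad v_l=0\quad\text{otherwise}.
\]
After both objects are moved, the difference of their distances to $x_i$ is $b/2$ in the first case and $b-a$ in the second. Either way it has the sign of $b$.

Suppose that $v_l\neq0$. Let $\xi$ be the distance from $x_i$ to the line through $y_k$ with direction $v_k$. Differentiating the distance to $x_i$ along that line gives $|a|\le\|v_k\|(1-c\xi^2)$. With $h=n^2\|v_k\|$, $h'=n^2\|v_l\|$ and $\zeta=n^2|b|$, we obtain
\[
h'\le h-ch\xi^2-\zeta/2.
\]
In particular, all the displacements have norm at most $t$.

{\em Step 3. With probability tending to one, no vertex at depth $D$ is displaced.}

The recursion of Step~2 makes sense along any sequence of distinct labels and distinct objects starting from the root, and it involves only the points in that sequence. Condition on the earlier points of such a sequence, with $h>0$. For the next individual, $\mathbb P(\xi\le s)\le Cs^{p-1}$. Given that individual, $\zeta$ has density at most $C/n^2$. By concavity, when $h'>0$,
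\[
(h')^{1/\beta}\le h^{1/\beta}-c\,h^{1/\beta}\xi^2-c\,h^{1/\beta-1}\zeta.
\]
Integrating over $\xi$ and $\zeta$,
\begin{align*}
n^2\,\mathbb E\big[\exp(\theta(h')^{1/\beta});\,h'>0\big]
&\le C\exp(\theta h^{1/\beta})\,(\theta h^{1/\beta})^{-(p-1)/2}\,(\theta h^{1/\beta-1})^{-1}\\
&=C\theta^{-\beta}\exp(\theta h^{1/\beta}).
\end{align*}
The powers of $h$ cancel because $\beta=(p+1)/2$. Choose $\theta$ so that $C\theta^{-\beta}\le\exp(-1)$. There are at most $n^2$ choices of indices at each step. So the expected number of sequences of length $D$ with nonzero displacements throughout is at most $\exp(\theta h_0^{1/\beta}-D)=\exp(-D/2)$, which tends to zero.

Now move the objects at depth less than $D$ by their displacements, and leave all the other points in place. A comparison can change only if it corresponds to an edge with a displaced endpoint. Such an edge belongs to the tree, and Step~2 shows that its comparison is preserved. We have a solution that fixes every individual and moves $y_1$ by $t$.
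\end{proof}

\section{Multidimensional Scaling}\label{sec:mds}

In ordinal MDS with triadic comparisons, there is a single finite set $Z\subset\R^p$. A solution is a map $f$ such that $(f,f)$ satisfies \eqref{solution} with $X=Y=Z$, and its error is $\inf_L\max_{z\in Z}\|L(f(z))-z\|$.

For an $\eps$-dense sample from a regular connected domain, Arias-Castro \cite{arias} obtains the rate $\eps$ from comparisons of arbitrary pairs of distances, and reports the rate $\sqrt\eps$ for triadic comparisons. Ellenberg and Jain \cite{ej} show that the worst-case rate is $\eps^{1+o(1)}$ in dimension one. For $n$ uniform points in a cube of any dimension, they observe that the error can be as large as $n^{-2-o(1)}$, and they give numerical evidence that $n^{-2}$ is the correct rate. Bounds for noisy comparisons, under a probabilistic model, can be found in \cite{jjn}.

\begin{corollary}\label{cor:mds}
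Let $\cZ\subset\R^p$ be non-empty, bounded and open, with finitely many connected components.
\begin{itemize}
\item[(i)] If $Z\subset\overline\cZ$ is $\eps$-dense in $\cZ$, then every solution has error at most $C\eps$.
\item[(ii)] Let $Z$ consist of $n$ iid points from a density on $\cZ$ that is bounded away from zero and infinity. With probability at least $1-C/n$, every solution has error at most $C(\log n)^{7p+3}/n^2$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\cX=\cY=\cZ$ and $K=\overline\cZ$, which is contained in $\cT$ by case (b) of Section~\ref{sec:dense}. For (i), apply Theorem~\ref{thm:dense} with $X=Y=Z$. For (ii), apply Theorem~\ref{thm:random}, with one half of the sample as individuals and the other half as objects.
\end{proof}

Together with the lower bound of \cite{ej}, this shows that the rate for uniform points in a cube is $n^{-2+o(1)}$ in every dimension $p\ge2$.

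\section{Discussion}\label{sec:discussion}

\paragraph{The logarithmic factor}
For internal unfolding with $m=n$ and $\overline\cY\subset\cT$, Theorems~\ref{thm:random} and~\ref{thm:lower} place $n^2\,\err$ between $(\log n)^{(p+1)/2-o(1)}$ and $C(\log n)^{7p+3}$. The exponent is thus of order $p$, but we have not determined its exact value. We also do not know whether the average error, as opposed to the maximum error, is $O(n^{-2})$.

\paragraph{Other regimes}
Theorem~\ref{thm:random} does not cover $m<(\log n)^{7p+3}$, although Theorem~\ref{thm:continuum} suggests that a bounded number of individuals may already give a rate close to $1/n$. For MDS, we have not settled the random case in dimension one. Nor do we claim that Corollary~\ref{cor:mds}(i) is optimal: the example in Section~\ref{sec:lower} moves an individual that is not also an object.

\paragraph{Constants and computation}
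The constants in our upper bounds come from compactness arguments and are not explicit. The bounds apply to every exact solution, however it is obtained, but they do not provide an algorithm for finding one.

\end{document}
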